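# A Short Proof of the Approximation Scheme for Matching Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dynamic bipartite matching with Poisson arrivals, where suppliers abandon while they wait and customers cannot wait at all. AmaniHamedani, Aouad and Saberi (2025) gave a bi-criteria fully polynomial-time approximation scheme (FPTAS) for networks with a constant number $n$ of queues. We give a short, self-contained proof of their theorem. It uses one linear program, a direct randomized rounding, and an elementary estimate for a birth-death chain. The running time improves from $\mathrm{poly}((n/\varepsilon)^{n^2}m^n|\mathcal I|)$ to $\mathrm{poly}((n/\varepsilon)^{n}|\mathcal I|)$, where $m$ is the number of customer types and $|\mathcal I|$ is the input size. A variant of the argument gives an FPTAS for heterogeneous abandonment rates, a case those authors left open.

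## 1. Introduction

In ride-hailing, organ allocation and other matching markets, supply held in reserve may disappear before it is used. A platform must therefore weigh a costly match today against a cheaper match that may never happen. Queueing models of this trade-off were studied by Collina et al. (2020), Aouad and Sarıtaç (2022) and Kessel et al. (2022). Their policies come from linear programs (LPs) that ignore queue lengths, and they achieve constant-factor guarantees.

AmaniHamedani, Aouad and Saberi (2025), henceforth AAS, showed that near-optimal policies can be computed when the number of queues is fixed. To our knowledge, theirs is the only proof of this result. It creates a gap in the arrival rates, classifies customers by contention, and postpones some matches to virtual buffers. Its analysis requires a stability theorem for Markov-modulated queues, two constructions with fake customers, and a separate polymatroid argument for small throughput targets. Our main contribution is a proof that needs none of these steps.

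**Problem formulation.** The input is a bipartite graph $(\mathcal S,\mathcal C,E)$ with $n$ supplier types and $m$ customer types. Type-$i$ suppliers and type-$j$ customers arrive in independent Poisson streams of rates $\lambda_i>0$ and $\gamma_j>0$. Each supplier has an independent exponential patience time, hidden from the platform. The abandonment rate is common to all types and is normalized to $1$. A customer is either matched on arrival to a waiting supplier along an edge $(i,j)$, at cost $c_{ij}\ge0$, or is lost. The system starts empty.

A policy $\pi$ is any non-anticipating rule, possibly randomized and history-dependent. If it makes $M^\pi(t)$ matches of total cost $C^\pi(t)$ by time $t$, its throughput and cost rates are
$$\tau(\pi)=\liminf_{t\to\infty}\frac{\mathbb E[M^\pi(t)]}{t},\qquad c(\pi)=\limsup_{t\to\infty}\frac{\mathbb E[C^\pi(t)]}{t}.$$
The input also contains a target $(c^*,\tau^*)$, where we may assume $\tau^*>0$. The target is *attainable* if some policy has $c(\pi)\le c^*$ and $\tau(\pi)\ge\tau^*$. A policy is *$(1-\varepsilon)$-approximate* if $c(\pi)\le c^*/(1-\varepsilon)$ and $\tau(\pi)\ge(1-\varepsilon)\tau^*$. All data are rational, with total encoding length $|\mathcal I|$.

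### 1.1 Preview of Results and Techniques

> **Theorem 1.** Given an attainable target $(c^*,\tau^*)$ and $\varepsilon\in(0,1)$, one can compute in time $\mathrm{poly}((n/\varepsilon)^n\cdot|\mathcal I|)$ a policy $\hat\pi$ with $c(\hat\pi)\le c^*$ and $\tau(\hat\pi)\ge(1-\varepsilon)\tau^*$.

This implies Theorem 1 of AAS, which provides a $(1-\varepsilon)$-approximate policy in time $\mathrm{poly}((n/\varepsilon)^{n^2}\cdot m^n\cdot|\mathcal I|)$. Sections 2 and 3 contain the entire proof. We retain the plan of AAS: model the *short* queues state by state, model the *long* queues by their average rates, and give the short queues priority. Two observations simplify its execution.

**Choosing the short queues from the target.** The customers that short queues take away from long queues arrive at total rate at most $\tau^*$. If $\tau^*$ is small, a long queue can afford to waste a supplier on every such customer. If $\tau^*$ is large, we can declare every queue long, because static routing loses only $\sqrt{n\tau^*}$ of throughput. In neither case does a match have to be postponed.

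**Replaying the overflow.** The LP caps the number of waiting short suppliers. Simply dropping those who overflow the cap causes an additive error, which may exceed a tiny $\tau^*$. We instead reproduce their matches in an otherwise empty system that holds one supplier at a time. This takes only a small fraction of the time, so the error is multiplicative for every $\tau^*$.

**Related literature.** The short/long decomposition, the priority rule and the estimate in Claim 1 below are due to AAS. We include a proof of that estimate. Earlier, Anari et al. (2019) combined exact constraints for small capacities with average constraints for large ones. Their scheme for production-constrained selection also branches on whether one global capacity is large. LPs over state-action frequencies go back to Manne (1960); see Altman (1999). The relations (7) that we use for the overflow are the online constraint of Aouad and Sarıtaç (2022), applied to a subpopulation of suppliers. Decoupling queues by exposing them to extra demand is a device used by Kessel et al. (2022) and AAS.

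When $n$ is part of the input, AmaniHamedani et al. (2024) obtain a ratio above $1-1/e$ for reward maximization. Yan and Varma (2026) show that estimating the optimal throughput within a small fixed relative error is then NP-hard.

### 1.2 Additional Notation and Terminology

We write $e_i$ for a unit vector and $|\ell|=\sum_i\ell_i$, and we set $0/0=0$. To *discard* a supplier means to ignore it from then on. We use three textbook facts.

- **Intensity formula.** If $N$ is an arrival process of rate $r$ and $\varphi\ge0$ is predictable, then $\mathbb E\int_0^t\varphi\,dN=\mathbb E\int_0^t r\varphi\,ds$. The same holds for abandonments from a group of suppliers, with $r$ equal to the number of them currently waiting (Brémaud 1981).
- **Convergence.** A finite continuous-time Markov chain with a state reachable from all others has a unique stationary law and converges to it. So does a positive recurrent birth-death chain.
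- **Linear programming.** A rational LP can be solved in time polynomial in its encoding length.

## 2. Linear Programming Relaxation

### 2.1 Circulation LP

**Short and long queues.** Let $\delta=1/\lceil2/\varepsilon\rceil$ and $\Lambda=n/\delta^2$. Define
$$\mathcal S^{\rm short}=\begin{cases}\{i:\lambda_i<\Lambda\}&\text{if }\tau^*<\Lambda,\\ \emptyset&\text{if }\tau^*\ge\Lambda,\end{cases}$$
and call the remaining supplier types long. Put
$$\sigma=\sum_{i\text{ short}}\lambda_i,\qquad K=\left\lceil\frac{(1+\sigma)^2}{\delta}\right\rceil,\qquad \Omega=\big\{\ell\in\mathbb Z_{\ge0}^{\mathcal S^{\rm short}}:|\ell|\le K\big\}.$$
If no type is short, $\Omega$ consists of the single state $0$.

**Circulations.** For $\ell\in\Omega$, short $i$ and $j\in\mathcal C$, we use three kinds of nonnegative variables:

- $x(\ell)$ is the fraction of time spent in state $\ell$.
- $a_i(\ell)$ is the number of type-$i$ admissions made in state $\ell$, per unit of total time.
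- $f_{ij}(\ell)$ is the corresponding rate of $(i,j)$-matches.

Type-$i$ departures from state $\ell$ then have rate $g_i(\ell)=\ell_ix(\ell)+\sum_jf_{ij}(\ell)$. We call $(x,a,f)$ a *circulation* if, for all $\ell,i,j$,
$$a_i(\ell)\le\lambda_ix(\ell),\qquad a_i(\ell)=0\ \text{ if }|\ell|=K,\tag{1}$$
$$\sum_{i}f_{ij}(\ell)\le\gamma_jx(\ell),\qquad f_{ij}(\ell)=0\ \text{ if }\ell_i=0,\tag{2}$$
$$\sum_i\big(a_i(\ell)+g_i(\ell)\big)=\sum_i\big(a_i(\ell-e_i)+g_i(\ell+e_i)\big).\tag{3}$$
Here the sums run over short types, and terms indexed outside $\Omega$ are zero. Equation (3) equates the flows out of and into $\ell$.

The *mass* of a circulation is $\sum_\ell x(\ell)$. Nonnegative combinations of circulations are circulations. The *idle* circulation has $x(0)=1$ and all other entries zero.

**The program.** Let $z_{ij}\ge0$ denote the match rate of $(i,j)\in\mathcal S\times\mathcal C$, with $z_{ij}=0$ off $E$. The *Circulation LP* minimizes $\sum_{i,j}c_{ij}z_{ij}$ subject to
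$$(x,a,f)\text{ is a circulation of mass }1,\qquad z_{ij}=\sum_\ell f_{ij}(\ell)\ \text{ for short }i\text{ and all }j,\tag{4}$$
$$\sum_jz_{ij}\le\lambda_i\ \text{ for all }i,\qquad\sum_iz_{ij}\le\gamma_j\ \text{ for all }j,\tag{5}$$
$$\sum_{i,j}z_{ij}=(1-\delta)\tau^*.\tag{6}$$

**Lemma 1.** *If $(c^*,\tau^*)$ is attainable, the Circulation LP is feasible and its value is at most $c^*$.*

### 2.2 Proof of Lemma 1: Replaying the Overflow

Run a policy that attains the target. Call a short supplier *regular* if fewer than $K$ regular suppliers are waiting when it arrives, and *overflow* otherwise. These names do not affect the policy. Let $R(t)\in\Omega$ count the waiting regular suppliers by type.

Take the expectation of each of the following quantities over $[0,t]$, and divide it by $t$:

- $X(\ell)$: the time that $R$ spends in $\ell$.
- $A_i(\ell)$: the number of regular type-$i$ arrivals that find $R$ in $\ell$.
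- $F_{ij}(\ell)$: the number of $(i,j)$-matches that use a regular supplier and find $R$ in $\ell$.
- $B_i$: the total waiting time of type-$i$ overflow suppliers.
- $W_{ij}$: the number of $(i,j)$-matches that use an overflow supplier.
- $Z_{ij}$: the number of all $(i,j)$-matches, for short or long $i$.

At any time, the expected number of waiting type-$i$ suppliers is at most $\int_0^\infty\lambda_ie^{-s}ds=\lambda_i$. Hence these finitely many averages are bounded, and they converge along a common sequence $t\to\infty$. From now on the symbols denote the limits. The matrix $Z$ satisfies (5), and
$$\sum_{i,j}Z_{ij}\ge\tau^*,\qquad\sum_{i,j}c_{ij}Z_{ij}\le c^*,\qquad Z_{ij}=\sum_\ell F_{ij}(\ell)+W_{ij}\ \text{ for short }i.$$

*Step 1: The regular suppliers give a circulation of mass $1$.* By the intensity formula, $(X,A,F)$ satisfies (1) and (2), and regular type-$i$ suppliers abandon from state $\ell$ at rate $\ell_iX(\ell)$. On every sample path, the numbers of entries to and exits from $\ell$ differ by at most one. This gives (3).

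*Step 2: The overflow suppliers give a circulation of mass at most $\delta$.* Let $\beta=\sum_{|\ell|=K}X(\ell)$. Since $\mathbb E|R(t)|\le\sigma$, Markov's inequality gives $\beta\le\sigma/K$.

Type-$i$ overflow suppliers arrive at rate $\lambda_i\beta$ and abandon at rate $B_i$, and the expected number still waiting is bounded. A customer can take one only while at least one is waiting, which is at most a fraction $B_i$ of the time. Therefore
$$\lambda_i\beta=B_i+\sum_jW_{ij},\qquad W_{ij}\le\gamma_jB_i.\tag{7}$$
For every short $i$ and every $j$, set
$$X'(0)=\beta,\qquad A_i'(0)=\lambda_i\beta,\qquad X'(e_i)=B_i,\qquad F'_{ij}(e_i)=W_{ij},$$
and let all other entries be zero. Constraint (1) holds by construction, and (2) is the inequality in (7). The equality in (7) says that the flow from $0$ to $e_i$ equals the flow back, which gives (3). So $(X',A',F')$ is a circulation. Since $B_i\le\lambda_i\beta$, its mass is
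$$\beta+\sum_iB_i\le(1+\sigma)\beta\le\frac{(1+\sigma)\sigma}{K}\le\delta.$$

*Step 3: Adding the two.* Let $\theta=(1-\delta)\tau^*/\sum_{i,j}Z_{ij}$, so that $\theta\le1-\delta$. The circulation $\theta\,(X+X',A+A',F+F')$ has mass at most $(1-\delta)(1+\delta)\le1$. Add a multiple of the idle circulation to bring its mass to $1$. Together with $z=\theta Z$, it satisfies (4)–(6) at cost at most $c^*$. ∎

## 3. FPTAS for a Constant Number of Queues

### 3.1 Rounding the LP

Let $(x,a,f,z)$ be an optimal solution of the Circulation LP. Define
$$s_j=\sum_{i\text{ short}}z_{ij},\qquad p_{ij}=\frac{z_{ij}}{\gamma_j-s_j}\ \text{ for long }i.$$
By (5), we have $\sum_{i\text{ long}}p_{ij}\le1$ and $z_{ij}=(\gamma_j-s_j)p_{ij}$, including when $\gamma_j=s_j$.

> **Policy $\hat\pi$.** Let $\ell$ be the current state of the short queues.
>
> *When a type-$i$ supplier arrives:* if $i$ is long, admit it. If $i$ is short, admit it with probability $a_i(\ell)/(\lambda_ix(\ell))$ and discard it otherwise.
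>
> *When a type-$j$ customer arrives:*
>
> 1. Choose at most one short type, taking $i$ with probability $f_{ij}(\ell)/(\gamma_jx(\ell))$. If a type is chosen, match the customer to that queue.
> 2. Independently, give the customer at most one *label*, taking the long type $i$ with probability $p_{ij}$.
> 3. If the label is $i$ and queue $i$ is nonempty, remove one supplier from that queue. Match it to the customer if the customer is still unmatched, and discard it otherwise.

By (1) and (2), these probabilities are valid, the state stays in $\Omega$, and step 1 never chooses an empty queue. The discard in step 3 makes each long queue a birth-death chain in its own right, whatever the short queues do.

### 3.2 Proof of Theorem 1

**Short queues.** Their state is a Markov chain on $\Omega$. Under the distribution $x$, the probability flow from $\ell$ to $\ell+e_i$ is $a_i(\ell)$, and the flow from $\ell$ to $\ell-e_i$ is $g_i(\ell)$. This also holds when $x(\ell)=0$, since (1) and (2) then force $a_i(\ell)=g_i(\ell)=0$. By (3), $x$ is stationary. Abandonments make $0$ reachable from every state, so the chain converges to $x$. For short $i$, the long-run rate of $(i,j)$-matches is therefore $\sum_\ell f_{ij}(\ell)=z_{ij}$.

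**Long queues.** Call a customer an *offer* to the long queue $i$ if it is unmatched after step 1 and receives label $i$. Type-$j$ offers to $i$ occur at long-run rate $(\gamma_j-s_j)p_{ij}=z_{ij}$. Every match with a long queue comes from an offer. Hence no edge is used at a rate above $z_{ij}$, and Lemma 1 gives
$$c(\hat\pi)\le\sum_{i,j}c_{ij}z_{ij}\le c^*.$$

An offer fails only if it finds its queue empty. The customers labeled $i$, whether offers or not, form a Poisson process of rate
$$d_i=\sum_j\gamma_jp_{ij}=\sum_jz_{ij}+\sum_js_jp_{ij}.\tag{8}$$
Summing over long types and using (6), we obtain
$$\sum_{i\text{ long}}d_i\le\sum_{i\text{ long}}\sum_jz_{ij}+\sum_js_j\le\tau^*.\tag{9}$$
Queue $i$ is a birth-death chain with birth rate $\lambda_i$ and death rate $d_i+k$ in state $k\ge1$. The next claim bounds how often it is empty.

**Claim 1.** *If $0\le d\le\lambda$, the chain with birth rate $\lambda$ and death rate $d+k$ in state $k\ge1$ has a stationary law $q$ with $q_0\le1/\sqrt\lambda$.*

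*Proof.* We have $q_k=q_0\prod_{r=1}^k\lambda/(d+r)$. The products are at most $\lambda^k/k!$, so $q$ exists and has finite moments. They decrease with $d$, so $q_0$ increases with $d$, and we may take $d=\lambda$. Detailed balance then reads $kq_k=\lambda(q_{k-1}-q_k)$. Let $Q$ have law $q$. Summing over $k\ge1$ gives $\mathbb E[Q]=\lambda q_0$. Multiplying by $k$ before summing gives $\mathbb E[Q^2]=\lambda$. Thus $\lambda q_0\le\sqrt\lambda$. ∎

**Completing the analysis.** Suppose that $d_i\le\lambda_i$ for every long $i$. By Claim 1 and the intensity formula, customers labeled $i$ find their queue empty at long-run rate at most $d_i/\sqrt{\lambda_i}$. Short matches and offers together have rate $(1-\delta)\tau^*$, so
$$\tau(\hat\pi)\ge(1-\delta)\tau^*-\sum_{i\text{ long}}\frac{d_i}{\sqrt{\lambda_i}}.\tag{10}$$
We verify the supposition and bound the sum in two cases.

- *If $\tau^*<\Lambda$,* then (9) gives $d_i\le\tau^*<\Lambda\le\lambda_i$. The sum in (10) is at most $\tau^*/\sqrt\Lambda\le\delta\tau^*$.
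- *If $\tau^*\ge\Lambda$,* no type is short, so (8) and (5) give $d_i=\sum_jz_{ij}\le\lambda_i$. By Cauchy–Schwarz and (9), the sum in (10) is at most $\sum_i\sqrt{d_i}\le\sqrt{n\tau^*}\le\delta\tau^*$.

In both cases, $\tau(\hat\pi)\ge(1-2\delta)\tau^*\ge(1-\varepsilon)\tau^*$.

Finally, $\sigma\le n^2/\delta^2$, so $K=O(n^4/\varepsilon^5)$. The LP has $O(nm(K+1)^n)$ variables and constraints, and its coefficients have $O(|\mathcal I|+\log K)$ bits. It can therefore be solved in time $\mathrm{poly}((n/\varepsilon)^n\cdot|\mathcal I|)$. ∎

## 4. Approximation Scheme for Heterogeneous Abandonment Rates

Suppose now that type $i$ abandons at its own rate $\mu_i>0$. AAS propose this extension in their conclusion and note that their rounding depends on a common rate.

> **Theorem 2.** For arbitrary abandonment rates $\mu_i>0$, a policy with the guarantees of Theorem 1 can be computed in time $\mathrm{poly}((n/\varepsilon)^{n2^n}\cdot|\mathcal I|)$. In particular, there is an FPTAS for every fixed $n$.

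**Outline of the argument.** Lemma 1 carries over once queues are classified by their loads $\lambda_i/\mu_i$. The new case is a long queue with few arrivals but very patient suppliers. Such a queue cannot afford to discard suppliers, but it can average its offers over a long time window. To make that average concentrate, we periodically restart the short queues from a fresh sample of $x$. Appendix A gives the proof.

## 5. Conclusion

The approximation scheme for matching queues follows from a truncated LP and a rounding rule under which each long queue is a birth-death chain. Two questions remain.

**Dependence on the number of queues.** The running time in Theorem 2 is doubly exponential in $n$, and we have not tried to optimize it. Can it be brought down to that of Theorem 1?

**Guarantees for individual edges.** The proof of Lemma 1 scales all match rates by the same factor, but our rounding bounds only the total throughput loss. Can every edge retain a $1-\varepsilon$ fraction of its rate within the running time of Theorem 1?

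## References

Altman, E. (1999). *Constrained Markov Decision Processes*. Chapman & Hall/CRC.

AmaniHamedani, A., Aouad, A., Pollner, T., and Saberi, A. (2024). Improved approximations for stationary bipartite matching: Beyond probabilistic independence. arXiv:2411.08218.

AmaniHamedani, A., Aouad, A., and Saberi, A. (2025). Adaptive approximation schemes for matching queues. *STOC 2025*. arXiv:2501.08775.

Anari, N., Niazadeh, R., Saberi, A., and Shameli, A. (2019). Nearly optimal pricing algorithms for production constrained and laminar Bayesian selection. *EC 2019*. Extended version: arXiv:1807.05477.

Aouad, A. and Sarıtaç, Ö. (2022). Dynamic stochastic matching under limited time. *Operations Research*, 70(4).

Brémaud, P. (1981). *Point Processes and Queues: Martingale Dynamics*. Springer.

Collina, N., Immorlica, N., Leyton-Brown, K., Lucier, B., and Newman, N. (2020). Dynamic weighted matching with heterogeneous arrival and departure rates. *WINE 2020*.

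Kessel, K., Saberi, A., Shameli, A., and Wajc, D. (2022). The stationary prophet inequality problem. *EC 2022*. arXiv:2107.10516.

Manne, A. S. (1960). Linear programming and sequential decisions. *Management Science*, 6(3).

Yan, C. and Varma, S. M. (2026). Impatience makes matching NP-hard. arXiv:2611.20234.

## Appendix A. Proof of Theorem 2

Rescale time so that $\tau^*=1$. Let $\delta=1/\lceil7/\varepsilon\rceil$ and $\rho_i=\lambda_i/\mu_i$.

**Choosing the short queues.** For a candidate set of short types, define
$$\sigma=\sum_{i\text{ short}}\rho_i,\qquad K=\left\lceil\frac{(1+\sigma)^2}{\delta}\right\rceil,\qquad H=\frac K\delta,\qquad J=\frac{n^2}{\delta^2},\qquad T=JH.$$
Start with no short types. While some long type has $\rho_i<T/\delta$, make it short and update these parameters. On termination, every long type has $\rho_i\ge T/\delta\ge\delta^{-2}$.

Let $\Gamma=3n^2/\delta^5$. Each step adds at most $n^2K/\delta^4\le2n^2(1+\sigma)^2/\delta^5$ to $\sigma$, so it at most squares $\Gamma(1+\sigma)$. There are at most $n$ steps. Hence $\Gamma(1+\sigma)\le\Gamma^{2^n}$ and $K\le\Gamma^{2^{n+1}}$, which gives the stated running time.

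**The LP.** Use the Circulation LP with $g_i(\ell)=\mu_i\ell_ix(\ell)+\sum_jf_{ij}(\ell)$. The proof of Lemma 1 did not depend on which types are short, and only two of its statements change. The expected number of waiting type-$i$ suppliers is now at most $\rho_i$. The equality in (7) becomes $\lambda_i\beta=\mu_iB_i+\sum_jW_{ij}$, which is again the balance between $0$ and $e_i$. Thus $\beta\le\sigma/K$ and $B_i\le\rho_i\beta$, the overflow circulation has mass at most $\delta$, and Lemma 1 holds.

Define $\hat\pi$ and $d_i$ from an optimal solution as before. By (9), $\sum_{i\text{ long}}d_i\le1$. We modify $\hat\pi$ as follows.

**Short queues.** Divide time into *periods* of length $H$. At the start of each period, empty the short queues, draw a fresh state $\ell$ from $x$, and place $\ell_i$ dummy suppliers in queue $i$. Dummies abandon and are selected like real suppliers. A customer assigned to a dummy leaves unserved and is not an offer.

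The short state now has law $x$ at all times. So short matches, counting those with dummies, and offers both occur at the rates $z_{ij}$. The cost is still at most $c^*$, and dummies reduce the throughput by at most $K/H=\delta$. Moreover, the numbers of offers to a given long queue in different periods are independent and identically distributed.

**Long queues with $\lambda_i\ge1$.** These follow step 3 of $\hat\pi$. Since $d_i\le1\le\lambda_i$, Claim 1 applies after all rates are divided by $\mu_i$. Offers fail at rate at most $d_i/\sqrt{\rho_i}\le\delta d_i$.

**Long queues with $\lambda_i<1$.** Here $\mu_i=\lambda_i/\rho_i\le\delta/T$. Group the periods into *windows* of $J$ periods, each of length $T$. In place of step 3, serve the offers of each window using only the suppliers who arrived in the preceding window, and ignore labeled customers who are not offers.

Fix a window other than the first, and let $D$ be its number of offers to queue $i$. Then $\mathbb E[D]=y_iT$, where $y_i=\sum_jz_{ij}\le\min\{\lambda_i,d_i\}$. The offers in one period are at most the customers labeled $i$ in it, a Poisson number with mean at most $H$. Their second moment is at most $H+H^2\le2H^2$. By independence across periods, $\operatorname{Var}(D)\le2JH^2=2T^2/J$.

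Let $N$ count the type-$i$ suppliers from the preceding window whose patience outlasts the current one. It is Poisson, with
$$\mathbb E[N]\ge\lambda_iTe^{-2\mu_iT}\ge(1-2\delta)y_iT,\qquad\operatorname{Var}(N)\le\lambda_iT\le T\le T^2/J.$$
If an offer fails, all $N$ of these suppliers have already been matched in this window. So at most $(D-N)^+$ offers fail, and
$$\mathbb E[(D-N)^+]\le(\mathbb E[D]-\mathbb E[N])^++\sqrt{\operatorname{Var}(D)}+\sqrt{\operatorname{Var}(N)}\le\left(2\delta d_i+\frac{3\delta}{n}\right)T.$$

**Total loss.** Each long queue loses throughput at rate at most $2\delta d_i+3\delta/n$, and these bounds sum to at most $5\delta$. The throughput is therefore at least $(1-\delta)-\delta-5\delta\ge1-\varepsilon$. ∎
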